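\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,url,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}

\DeclareMathOperator{\Ann}{Ann}
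\DeclareMathOperator{\crys}{crys}
\DeclareMathOperator{\rinf}{inf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Separable coherent Tate rings are noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that Fontaine's ring $\bA_{\rinf}$ is usually not coherent. We prove that such failures are the general rule in nonarchimedean geometry. A coherent Tate ring is noetherian as soon as it has a countable dense subset, or is of countable type over a nonarchimedean field. If $A$ is complete for a finitely generated ideal $I$ with $A/I$ countable, then $A$ is coherent if and only if every $A/I^n$ is coherent and $\Spec(A) \setminus V(I)$ is noetherian. Without any countability condition, a Tate ring is noetherian if and only if it is coherent and its finitely generated ideals are closed. It follows that the only coherent perfectoid Tate rings of countable type are the finite products of perfectoid fields, that $\bA_{\crys}$ and Breuil's ring $S$ are not coherent, and that a countable ring is noetherian whenever its ring of formal power series in one variable is coherent.
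\end{abstract}

\maketitle

All rings in this paper are commutative, and complete means complete and Hausdorff. Tate rings, in the sense of Huber, are assumed to be complete; examples are the Banach algebras over a nonarchimedean field (whose valuation is always assumed nontrivial). A topological ring is \emph{separable} if it has a countable dense subset. This holds for $\CC_p$, and for the Banach rings that one builds from $\CC_p$ by adjoining countably many elements and completing.

Most of the rings of $p$-adic Hodge theory are not noetherian, and the natural property to hope for instead is coherence. Many of them are indeed completions of coherent rings, such as $\CC_p[T^{1/p^\infty}]$. The effect of completion on coherence has mostly been studied for particular families of rings. J\o ndrup--Small \cite{jondrup-small} and Anderson--Watkins \cite{anderson-watkins} found that power series rings over nonnoetherian valuation rings are usually not coherent. Kedlaya \cite[Theorem~1.2]{kedlaya-ainf} proved the same for $\bA_{\rinf} = W(\frako_K)$, where $K$ is a perfect nontrivially valued field of characteristic $p$ whose value group is not $\RR$. The case of value group $\RR$ was recently settled by Wang \cite{wang}; there coherence is governed by spherical completeness. The negative results come from explicit pairs of principal ideals whose intersection is not finitely generated. For general adic spaces, substitutes for coherent sheaves have been developed, notably the pseudocoherent sheaves of Kedlaya--Liu \cite{kl2}.

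We show here that for the rings of nonarchimedean geometry, there is nothing between coherent and noetherian. Our main result is that \emph{a coherent Tate ring which is separable, or of countable type over a nonarchimedean field, is noetherian} (Theorem~\ref{T:main}). No uniformity, reducedness, or finiteness of dimension is assumed. Its integral counterpart is a complete criterion: \emph{if $A$ is complete for a finitely generated ideal $I$ and $A/I$ is countable, then $A$ is coherent if and only if each $A/I^n$ is coherent and $\Spec(A) \setminus V(I)$ is a noetherian scheme} (Theorem~\ref{T:adic}). Thus for $K = \CC_p^\flat$, the ring $\bA_{\rinf}$ fails to be coherent simply because $\bA_{\rinf}[p^{-1}]$ fails to be noetherian. The countability conditions cannot be dropped (Remark~\ref{R:sharp}).

The proof has two independent parts. The first uses descriptive set theory to show that in a separable coherent adic or Tate ring, finitely generated ideals are automatically closed (Theorem~\ref{T:closed}). The second shows, with no countability condition, that a coherent Tate ring whose finitely generated ideals are closed is noetherian (Theorem~\ref{T:closed noetherian}). In particular, the complete finitely presented modules over a Tate ring are stable under kernels and cokernels only in the noetherian case.

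We end with applications to perfectoid rings (Theorem~\ref{T:perfectoid}), power series rings (Theorem~\ref{T:power series}), and period rings. We do not know of an earlier proof in the literature that even $\CC_p\langle T^{1/p^\infty} \rangle$ is not coherent.

\section{Topologies on finite modules}
\label{sec:topologies}

\begin{defn}
We call a ring \emph{coherent} when all of its finitely generated ideals admit finite presentations. We use the following facts from \cite[Chapter~2]{glaz} without comment. Coherence passes to localizations and to quotients by finitely generated ideals. Over a coherent ring, finitely presented modules are stable under kernels and cokernels; in particular, the annihilator $\Ann(m)$ of an element $m$ of such a module is finitely generated.

For a module $M$ and an ideal (or element) $\fraka$, we write $(0:_M \fraka)$ for the submodule killed by $\fraka$, and put $\Gamma_\fraka(M) := \bigcup_n (0:_M \fraka^n)$.
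\end{defn}

\begin{hypothesis} \label{H:ring}
In \S\ref{sec:topologies} and \S\ref{sec:closed}, let $A_0$ be a ring which is complete for a finitely generated ideal $I$, and let $A$ be one of the following topological rings.
\begin{itemize}
\item The \emph{adic case}: $A = A_0$.
\item The \emph{Tate case}: $I$ is generated by a non-zero-divisor $\varpi$, and $A = A_0[\varpi^{-1}]$.
\end{itemize}
Every Tate ring has the second form. In both cases, $A$ is separable if and only if $A_0/I$ is countable.
\end{hypothesis}

Recall that a space is \emph{Polish} if it is separable and completely metrizable. A subset has the \emph{Baire property} if it differs from an open set by a meager set; these subsets form a $\sigma$-algebra.

\begin{prop} \label{P:Polish}
The following statements hold.
\begin{enumerate}
\item[(a)] (Lusin--Sierpi\'nski) If $X, Y$ are Polish spaces, then the projection to $X$ of a Borel subset of $X \times Y$ has the Baire property.
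\item[(b)] (Pettis) If $X$ is a nonmeager subset of an abelian Polish group and has the Baire property, then $X - X$ is a neighborhood of $0$.
\item[(c)] A continuous surjective homomorphism of Polish groups is open. A homomorphism of Polish groups with closed graph is continuous.
\item[(d)] A continuous linear surjection of complete metrizable modules over a Tate ring is open. In a noetherian Tate ring, every ideal is closed.
\end{enumerate}
\end{prop}
\begin{proof}
For (a) and (b), see \cite[Theorems~21.6 and~9.9]{kechris}. Part (c) follows from \cite[Theorems~9.10 and~14.12]{kechris}. For (d), see \cite[Lemma~2.4]{huber} and \cite{henkel}.
\end{proof}

\begin{defn} \label{D:natural}
Let $M$ be a finitely generated $A$-module. A \emph{lattice} in $M$ is a finitely generated $A_0$-submodule $M_0$ which generates $M$ over $A$; in the adic case, the only lattice is $M$. The \emph{natural topology} on $M$ has the subgroups $I^k M_0$ as a basis of neighborhoods of $0$. It is the quotient topology for any surjection $A^m \to M$, and linear maps are continuous for it. If $M$ is Hausdorff, then it is complete; if in addition $A$ is separable, then $M$ is Polish.

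Let $S$ be a finitely generated submodule of a Hausdorff module $M$. The natural topology on $S$ is Hausdorff, but may be strictly finer than the subspace topology. If $S$ is closed in $M$, and $A$ is either separable or Tate, then the two topologies agree by Proposition~\ref{P:Polish}(c,d).
\end{defn}

\begin{lemma} \label{L:Cramer}
Let $B$ be a nonzero Hausdorff topological ring, and let $N$ be a finitely generated submodule of $B^n$ with closure $\overline{N}$. Then $\delta \overline{N} \subseteq N$ for some nonzero $\delta \in B$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a matrix whose columns generate $N$. Let $r \geq 0$ be maximal such that $\Phi$ has a nonzero $r \times r$ minor $\delta$ (with $\delta = 1$ if $r=0$). The minors of size $r+1$ of the augmented matrix $(\Phi \mid x)$ vanish for $x \in N$, and so by continuity for $x \in \overline{N}$. For such an $x$, border the submatrix defining $\delta$ by the column $x$ and by the $i$-th row, for any $i$. The determinant is zero. Expanding along the added row, whose cofactors do not depend on $i$, expresses $\delta x$ as a linear combination of $r$ columns of $\Phi$.
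\end{proof}

\section{Closed ideals}
\label{sec:closed}

We show in this section that over a separable coherent ring, a finitely generated submodule $P$ of $A^n$ is closed. To do so, we study how the module of relations between $P$ and an element $g$ of its closure varies with $g$. Comparing such modules modulo $I^k$ is a nonarchimedean version of measuring the gap between subspaces of a Banach space \cite[Chapter~IV]{kato}.

\begin{hypothesis} \label{H:closed}
In \S\ref{sec:closed}, assume that $A$ is separable and coherent. Put $F := A^n$ and $F_0 := A_0^n$. Let $P \subseteq F$ be a finitely generated submodule, always equipped with its natural topology, and let $P_0 \subseteq F_0$ be a lattice in $P$. Let $J$ be the closure of $P_0$ in $F$, equipped with the topology induced by $F$. Thus $P$ and $J$ are Polish groups. Put
\[
\frakb := \{v \in A: vJ \subseteq P\}.
\]
\end{hypothesis}

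\begin{defn} \label{D:relations}
Put $E := P \oplus A$ and $E_0 := P_0 \oplus A_0$. For $g \in J$, put
\[
S(g) := \{(u,v) \in E: u = vg\}, \qquad S_0(g) := S(g) \cap E_0.
\]
As the kernel of a linear map $E \to F$, the module $S(g)$ is closed and finitely generated, so its natural topology is the subspace topology. Consequently, $S_0(g)$ is contained in a lattice of $S(g)$. Moreover, there exist a finitely generated $A_0$-module $L \subseteq S_0(g)$, an integer $c \geq 0$, and positive integers $e(1), e(2), \dots$ (all depending on $g$) such that
\begin{equation} \label{eq:bounds}
I^c S_0(g) \subseteq L, \qquad S_0(g) \cap I^{e(j)} E_0 \subseteq I^j S_0(g) \quad (j \geq 1).
\end{equation}
In the adic case, we take $L = S(g)$ and $c=0$.

For $a \in P_0$, define the automorphism $\tau_a$ of $E_0$ by $\tau_a(u,v) := (u+va, v)$. Then
\[
\tau_{a+a'} = \tau_a \tau_{a'}, \qquad \tau_a(I^k E_0) = I^k E_0, \qquad \tau_a(S_0(g)) = S_0(g+a).
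\]
\end{defn}

\begin{lemma} \label{L:Pettis}
There exist $g \in J$ and open subgroups $W_1 \supseteq W_2 \supseteq \cdots$ of $J$, with $W_k \subseteq I^k F_0$, such that $\tau_a$ preserves $S_0(g) + I^k E_0$ for all $a \in W_k \cap P_0$.
\end{lemma}
\begin{proof}
Consider the function $\Sigma_k: g \mapsto S_0(g) + I^k E_0$ on $J$. If $\Lambda$ is a lattice of $S(g)$ containing $S_0(g)$, then $\Sigma_k(g) = (\Lambda + I^k E_0) \cap E_0$. Hence $\Sigma_k(g)$ is determined by a finitely generated submodule of the countable $A_0$-module $E/I^k E_0$, and $\Sigma_k$ takes only countably many values.

For each of the countably many cosets $C$ of $I^k E_0$ in $E_0$, the set of $g$ with $C \subseteq \Sigma_k(g)$ is the projection of the closed set $\{(g,(u,v)) \in J \times C: u = vg\}$. By Proposition~\ref{P:Polish}(a), every fiber of $\Sigma_k$ therefore has the Baire property.

By the Baire category theorem, we can choose $g \in J$ which lies in no meager fiber of any $\Sigma_k$. Let $X_k$ be the fiber of $\Sigma_k$ containing $g$. By Proposition~\ref{P:Polish}(b), we can choose decreasing open subgroups $W_k \subseteq (X_k - X_k) \cap I^k F_0$ of $J$. Any $a \in W_k \cap P_0$ has the form $g'' - g'$ with $g', g'' \in X_k$, and then
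\[
\tau_a(\Sigma_k(g)) = \tau_a(\Sigma_k(g')) = \Sigma_k(g'') = \Sigma_k(g). \qedhere
\]
\end{proof}

\begin{lemma} \label{L:conductor}
The ideal $\frakb$ is closed and finitely generated.
\end{lemma}
\begin{proof}
Take $g$ and $W_k$ as in Lemma~\ref{L:Pettis}. Since $P_0$ is dense in $J$, we can choose $a_k \in P_0$ with $g_k := g + a_k \in W_k$. Put $S_k := S_0(g_k) = \tau_{a_k}(S_0(g))$. The automorphisms $\tau_a$ commute, so $S_k + I^k E_0$ is also preserved by $\tau_a$ for $a \in W_k \cap P_0$. Taking $a = a_l - a_k$ gives
\[
S_l + I^k E_0 = S_k + I^k E_0 \qquad (l \geq k).
\]
Put $S_\infty := \bigcap_k (S_k + I^k E_0)$; this is a closed $A_0$-submodule of $E_0$. Given $w_k \in S_k$, we can successively choose $w_{l+1} \in S_{l+1}$ congruent to $w_l$ modulo $I^l E_0$ for $l \geq k$, and the limit lies in $S_\infty$. Hence
\begin{equation} \label{eq:limit}
S_\infty + I^k E_0 = S_k + I^k E_0 \qquad (k \geq 1).
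\end{equation}

We claim that $S_\infty = 0 \oplus (\frakb \cap A_0)$. Any $(u,v) \in S_\infty$ is a limit of elements $(v_k g_k, v_k)$ with $v_k \in A_0$. Since $v_k g_k \to 0$ in $F$, we have $u = 0$. For $a \in W_k \cap P_0$, we have $(va, v) = \tau_a(0,v) \in S_\infty + I^k E_0$, so $va \in I^k P_0$. Thus multiplication by $v$ carries a sequence in $P_0$ which converges in $J$ to a Cauchy sequence in $P$. As $P$ is complete, $v \in \frakb$. Conversely, suppose that $v \in \frakb \cap A_0$. Multiplication by $v$ defines a map $J \to P$ with closed graph, which is continuous by Proposition~\ref{P:Polish}(c). Hence $(vg_k, v) \to (0,v)$ in $E$. In particular, $(vg_k, v) \in S_k$ for large $k$, and so $(0,v) \in S_\infty$. This proves the claim. It follows that $\frakb \cap A_0$ is closed, and so is $\frakb$ because $A_0$ is an open subgroup of $A$.

To prove finite generation, take $L, c, e(j)$ as in \eqref{eq:bounds}. Applying $\tau_{a_k}$, we see that \eqref{eq:bounds} holds for $S_k$ and $\tau_{a_k}(L)$ with the same $c$ and $e(j)$. Let $T_j$ be the closure of $I^j S_\infty$. For $j \geq 1$ and $k \geq e(j)$, \eqref{eq:limit} gives
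\[
S_\infty \cap I^{e(j)} E_0 \subseteq (S_k \cap I^{e(j)} E_0) + I^k E_0 \subseteq I^j S_k + I^k E_0 = I^j S_\infty + I^k E_0.
\]
Hence $S_\infty \cap I^{e(j)} E_0 \subseteq T_j$. In particular, each $T_j$ is open in $S_\infty$, so $T_j = I^j S_\infty + T_{j+1}$ for all $j \geq 0$.

Now put $k := e(c+1)$. By \eqref{eq:limit}, there is a finitely generated $A_0$-module $L' \subseteq S_\infty$ with $\tau_{a_k}(L) \subseteq L' + I^k E_0$. Then
\[
I^c S_\infty \subseteq (L' + I^k E_0) \cap S_\infty \subseteq L' + T_{c+1},
\]
whence $T_{c+j} \subseteq I^j L' + T_{c+j+1}$ for all $j \geq 0$. Since $A_0$ is complete and $T_j \subseteq I^j E_0$, successive approximation yields $T_c \subseteq L'$. In both the adic and the Tate case, it follows that $L'$ generates $0 \oplus \frakb$ over $A$.
\end{proof}

\begin{theorem} \label{T:closed}
Let $A$ be an adic or Tate ring as in Hypothesis~\ref{H:ring}. If $A$ is separable and coherent, then every finitely generated submodule of $A^n$ is closed. Equivalently, every finitely presented $A$-module is complete for its natural topology.
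\end{theorem}
\begin{proof}
Keep the notation of Hypothesis~\ref{H:closed}. By Lemma~\ref{L:conductor}, the ring $B := A/\frakb$ is Hausdorff and the module $P' := \{x \in F: \frakb x \subseteq P\}$ is finitely generated. Give $P'$ its natural topology. The inclusion $J \to P'$ has closed graph, so it is continuous. Since $P_0$ is dense in $J$, the image of $J$ in $P'/P$ lies in the closure of zero. Now $P'/P$ is a finitely presented $B$-module. If $B$ were nonzero, Lemma~\ref{L:Cramer} would give a nonzero element of $B$ killing the image of $J$, contrary to the definition of $\frakb$. Hence $\frakb = A$, that is, $J \subseteq P$.

The inclusion $J \to P$ is again continuous, and $P_0$ is closed in $P$, so $J = P_0$. This settles the adic case. In the Tate case, continuity also gives $d \geq 0$ with $P_0 \cap \varpi^d F_0 \subseteq \varpi P_0$. If $x \in P \cap \varpi^d F_0$ and $\varpi^m x \in P_0$ with $m > 0$, then it follows that $\varpi^{m-1} x \in P_0$. Hence $P \cap \varpi^d F_0 = J \cap \varpi^d F_0$ is closed in $F$, and so is $P$.
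\end{proof}

\section{Generic elements}
\label{sec:generic}

Recall that a Tate ring in which \emph{all} ideals are closed is noetherian, by the Baire category theorem. When only the finitely generated ideals are known to be closed, the same theorem yields a weaker algebraic condition. We show that for a coherent ring, this condition is still enough.

\begin{defn} \label{D:generic}
Let $\frakh$ be an ideal of a ring $B$. An element $h \in \frakh$ is \emph{generic} in $\frakh$ if for all $h' \in \frakh$, $n \geq 0$, and $v_0,\dots,v_n \in B$, the relations
\begin{equation} \label{eq:chain}
hv_0 = 0, \qquad hv_{i+1} = h'v_i \quad (0 \leq i < n)
\end{equation}
imply that $h' v_n \in hB$. The case $n=0$ says that
\begin{equation} \label{eq:first order}
\frakh \cdot \Ann(h) \subseteq hB.
\end{equation}
Informally, the kernel of $h$ deforms to all orders as $h$ moves within $\frakh$. Conditions of this kind are familiar from the perturbation theory of operators with closed range \cite[Chapter~IV]{kato}.
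\end{defn}

\begin{lemma} \label{L:generic}
Let $A$ be a Tate ring in which every finitely generated ideal is closed. Let $B$ be a quotient by a finitely generated ideal either of $A$, or of $A_\frakp$ for a prime ideal $\frakp$.
\begin{enumerate}
\item[(a)] Every ideal of $B$ has a generic element.
\item[(b)] In the case of $A_\frakp$, the ideal generated by any sequence $h_1, h_2, \dots$ in $B$ has a generic element of the form $c_1 h_1 + \cdots + c_n h_n$, with $n \geq 1$ and $c_1,\dots,c_n \in B^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis passes to quotients of $A$ by finitely generated ideals, so we may assume that $B = A$ or $B = A_\frakp$. Write $A = A_0[\varpi^{-1}]$ as in Hypothesis~\ref{H:ring}, and put
\[
C_c := \{h \in A: hA \cap \varpi^c A_0 \subseteq hA_0\} \qquad (c \geq 0).
\]
For each $h \in A$, the subgroup $hA_0$ is open in $hA$ by Proposition~\ref{P:Polish}(d), and hence closed in $A$. In particular, the sets $C_c$ cover $A$. They are also closed. Indeed, suppose that $h$ is the limit of a sequence $(f_m)$ in $C_c$ and that $hv \in \varpi^c A_0$. For large $m$ we have $f_m v \in \varpi^c A_0$, so $f_m v = f_m w_m$ for some $w_m \in A_0$. Then $hv = \lim_m hw_m \in hA_0$.

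Let $\frakh$ be an ideal of $A$. By the Baire category theorem, some $C_c$ contains a nonempty open subset $V$ of the closure of $\frakh$. We check that every $h \in V \cap \frakh$ is generic. Given \eqref{eq:chain}, put $y := h' v_n$, and fix $d$ with $\varpi^d y \in \varpi^c A_0$. For $t = \varpi^m$ with $m$ large, we have $h - th' \in C_c$ and
\[
(h - th')(v_0 + tv_1 + \cdots + t^n v_n) = -t^{n+1} y.
\]
Since $t$ is a unit, it follows that $\varpi^d y = (h - \varpi^m h') w_m$ for some $w_m \in A_0$. Thus $\varpi^d y = \lim_m hw_m \in hA$, as required.

Generic elements remain generic under localization. Namely, if $h'$ is replaced by $h'/s$ in \eqref{eq:chain}, one multiplies $v_i$ by $s^i$ and then clears denominators. This proves (a). For (b), we may rescale the $h_i$ by units so that they lift to $A$, and take $\frakh$ to be generated by the lifts. Choose $\sum_{i=1}^n c_i h_i \in V$ with $n \geq 1$. Adding a high power of $\varpi$ to each $c_i$ which lies in $\frakp$, we obtain an element of $V$ of the required form.
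\end{proof}

\begin{hypothesis} \label{H:local}
Until the end of Lemma~\ref{L:maximal ideal}, let $R$ be a coherent local ring with maximal ideal $\frakm$. An \emph{admissible quotient} is a quotient of $R$ by a finitely generated proper ideal. Assume that every admissible quotient $B$ satisfies the conclusions (a) and (b) of Lemma~\ref{L:generic}. Note that for any nonzero $s \in B$, the ring $B/\Ann(s)$ is again an admissible quotient.
\end{hypothesis}

\begin{lemma} \label{L:Artin-Rees}
Let $B$ be an admissible quotient. Suppose that $s \in B$ and $z \in \frakm$ satisfy $z^k s \neq 0$ for all $k$. Then $z^{2e} s \notin z^{3e} B$ for all large $e$.
\end{lemma}
\begin{proof}
Let $h$ be generic in the ideal $\frakh := \Gamma_z(B/sB)$ of $B/sB$ (with $h = 0$ if this ring is zero). If $z^m h = 0$, then $z^{2m} \frakh = 0$ by \eqref{eq:first order}. Suppose that $z^{2e} s = z^{3e} b$ with $e > 2m$. The image of $b$ lies in $\frakh$, so $z^{2m} b = us$ for some $u \in B$. Then $(1 - uz^{e-2m}) z^{2e} s = 0$, which is impossible because the first factor is a unit.
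\end{proof}

The next proof uses the fact that modulo $x^3$ and $y^3$, three elements $a,b,c$ can be stored in the single element $x^2 a + xyb + y^2 c$. We borrow this device from McCullough's construction of ideals with few generators and large projective dimension \cite{mccullough} (see also \cite{beder}), and iterate it infinitely often.

\begin{lemma} \label{L:dimension zero}
There is an admissible quotient in which every nonunit is nilpotent.
\end{lemma}
\begin{proof}
Assume the contrary. We first construct $z_0, z_1, \ldots \in \frakm$ such that, writing
\[
\fraka_j := (z_0^3,\dots,z_{j-1}^3), \qquad s_j := z_0^2 \cdots z_{j-1}^2,
\]
we have
\begin{equation} \label{eq:monomial}
s_j z_j^3 \notin \fraka_j \qquad (j \geq 0).
\end{equation}
Suppose that $s_j$ is nonzero in $B = R/\fraka_j$, as is the case for $j=0$. Applying our assumption to $B/\Ann(s_j)$, we find $z \in \frakm$ no power of which kills $s_j$ in $B$. By Lemma~\ref{L:Artin-Rees}, a suitable power $z_j$ of $z$ satisfies both \eqref{eq:monomial} and $s_{j+1} \notin \fraka_{j+1}$, so the construction continues.

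Put $x_i := z_{2i}$ and $y_i := z_{2i+1}$, and define
\[
h_{i+1} := y_0^2 \cdots y_{i-1}^2 \, (x_i^2 x_{i+1}^3 + x_i y_i y_{i+1}^3) \qquad (i \geq 0).
\]
By Hypothesis~\ref{H:local}, there exist $n \geq 1$ and $c_1,\dots,c_n \in R^\times$ such that $h := \sum_{i=1}^n c_i h_i$ is generic in the ideal $(h_1,h_2,\dots)$ of $R/(x_0^3,y_0^3)$. Define
\[
f_n := 0, \qquad f_i := c_{i+1} (x_i^2 x_{i+1}^3 + x_i y_i y_{i+1}^3) + y_i^2 f_{i+1} \quad (0 \leq i < n),
\]
so that $f_0 = h$. Starting from $v_n := 1$, we construct $v_i \in R$ with $v_i f_i \in (x_i^3,y_i^3)$ by descending induction. Given $v_{i+1}$, write $v_{i+1} f_{i+1} = c_{i+1}(\alpha x_{i+1}^3 + \beta y_{i+1}^3)$ and put
\[
v_i := x_i^2 v_{i+1} - \beta x_i y_i - \alpha y_i^2.
\]
Modulo $(x_i^3,y_i^3)$, we then have
\[
v_i f_i \equiv x_i^2 y_i^2 (v_{i+1} f_{i+1} - c_{i+1} \beta y_{i+1}^3 - c_{i+1} \alpha x_{i+1}^3) = 0,
\qquad
v_i y_i^2 \equiv x_i^2 y_i^2 v_{i+1}.
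\]

Since $v_0$ kills $h$ in $R/(x_0^3,y_0^3)$, \eqref{eq:first order} gives $v_0 h_{n+1} \in (h, x_0^3, y_0^3) \subseteq \fraka_{2n+2}$. On the other hand, using the second congruence for $i = 0,\dots,n-1$, we find that
\[
y_n^2 v_0 h_{n+1} \equiv x_0^2 y_0^2 \cdots x_n^2 y_n^2 \, x_{n+1}^3 = s_{2n+2} z_{2n+2}^3 \pmod{\fraka_{2n+2}}.
\]
This contradicts \eqref{eq:monomial}.
\end{proof}

\begin{lemma} \label{L:maximal ideal}
The ideal $\frakm$ is finitely generated.
\end{lemma}
\begin{proof}
Let $B'$ be an admissible quotient as in Lemma~\ref{L:dimension zero}. Let $h$ be generic in $\frakm B'$, and choose $q \geq 1$ with $h^q = 0$. For $a \in \frakm B'$, the elements $v_i := a^i h^{q-1-i}$ ($0 \leq i \leq q-1$) satisfy \eqref{eq:chain} with $h' = a$. Hence $a^q \in hB'$.

Passing to $B'/hB'$, we see that there exist $q \geq 1$ and an admissible quotient $B$ in which $a^q = 0$ for all $a \in \frakm$. Choose such a pair with $q$ minimal. If $q = 1$, then $B = R/\frakm$ and we are done. Suppose that $q \geq 2$. Let $s$ be a nonzero element of an admissible quotient $Q$ of $B$. By minimality of $q$, applied to $Q/\Ann(s)$, some $a \in \frakm$ has $a^{q-1} s \neq 0$. Thus there exists $x \in B$, namely $a^{q-1}$, such that $x^2 = 0$ in $B$ and $xs \neq 0$ in $Q$.

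We use this to construct elements $x_1,y_1,x_2,y_2,\ldots \in B$ of square zero such that, with $\frakh_n := (x_1y_1,\dots,x_ny_n)$,
\begin{equation} \label{eq:square zero}
x_1 \cdots x_n y_n \notin \frakh_{n-1} \qquad (n \geq 1).
\end{equation}
If $x_1 \cdots x_{n-1} \notin \frakh_{n-1}$, as is the case for $n=1$, then two applications of the previous paragraph with $Q = B/\frakh_{n-1}$ give $x_n$ and $y_n$. Since $y_n \frakh_n \subseteq \frakh_{n-1}$, \eqref{eq:square zero} implies that $x_1 \cdots x_n \notin \frakh_n$, so the construction continues.

A generic element of $\bigcup_n \frakh_n$ lies in some $\frakh_n$, and so is killed by $x_1 \cdots x_n$. By \eqref{eq:first order}, $x_1 \cdots x_n x_{n+1} y_{n+1} \in \frakh_n$. This contradicts \eqref{eq:square zero}.
\end{proof}

\begin{theorem} \label{T:closed noetherian}
A Tate ring is noetherian if and only if it is coherent and all of its finitely generated ideals are closed.
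\end{theorem}
\begin{proof}
The conditions are necessary by Proposition~\ref{P:Polish}(d). Suppose that they hold for $A$. By Cohen's theorem \cite[Theorem~3.4]{matsumura}, we need only show that each prime ideal $\frakp$ is finitely generated. By Lemma~\ref{L:generic} and Lemma~\ref{L:maximal ideal}, there is a finitely generated ideal $\fraka \subseteq \frakp$ with $\fraka A_\frakp = \frakp A_\frakp$. Put $B := A/\fraka$, and let $h$ be generic in $\frakp B$. Some $s \in A \setminus \frakp$ kills $h$, so $s \frakp B \subseteq hB$ by \eqref{eq:first order}. Since $\frakp B$ is prime and contains $h$, it equals the annihilator of $s$ in $B/hB$. Hence $\frakp B$ is finitely generated, and so is $\frakp$.
\end{proof}

\begin{cor}
For a Tate ring $A$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The ring $A$ is noetherian.
\item[(b)] The finitely presented $A$-modules which are complete for the natural topology are stable under kernels and cokernels in the category of $A$-modules.
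\item[(c)] The pseudocoherent $A$-modules \cite[\S 1.1]{kl2} which are complete for the natural topology are stable under cokernels in the category of $A$-modules.
\end{enumerate}
\end{cor}
\begin{proof}
Finitely generated modules over a noetherian Tate ring are complete \cite[Lemma~2.4]{huber}, so (a) implies (b) and (c). Conversely, either (b) or (c), applied to maps $A^n \to A$, shows that finitely generated ideals are finitely presented and closed.
\end{proof}

We now combine the two halves of the argument. Recall that a Banach algebra over a nonarchimedean field $K$ is \emph{of countable type} if it has a dense $K$-subspace of countable dimension, or equivalently if it is topologically generated by countably many elements. The field $K$ need not be separable.

\begin{theorem} \label{T:main}
Let $A$ be either a separable Tate ring, or a Banach algebra of countable type over a nonarchimedean field $K$. If $A$ is coherent, then $A$ is noetherian.
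\end{theorem}
\begin{proof}
The separable case follows from Theorem~\ref{T:closed} and Theorem~\ref{T:closed noetherian}. We reduce the second case to it. By \cite[Proposition~10.4]{schneider}, $A$ has a countable (possibly finite) basis $(e_i)$ identifying it, as a topological vector space, with a space of null sequences in $K$. Let $a_1,a_2,\dots$ be any sequence in $A$. Choose a separable, nontrivially valued, closed subfield $K'$ of $K$ containing the coordinates of $1$, of the $e_i e_j$, and of the $a_i$. For each separable closed subfield $L$ of $K$ containing $K'$, the elements with coordinates in $L$ form a separable Tate subring $A_L$ of $A$. Every finite subset of $A$ lies in some $A_L$. Write $A' := A_{K'}$. The field $L$ is of countable type over $K'$, so it has a basis $(\lambda_j)$ in the same sense, and we may arrange that $\lambda_0 = 1$. Each element of $A_L$ is then uniquely of the form $\sum_j x_j \lambda_j$ for a null sequence $(x_j)$ in $A'$.

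Let $N'$ be the kernel of a linear map $(A')^m \to A'$, and let $N$ be the kernel of the induced map $A^m \to A$. Expanding an element of $N$ as $\sum_j x_j \lambda_j$, we have $x_j \in N'$ for all $j$; hence $AN'$ is dense in $N$. Since $N$ is closed and finitely generated, we can approximate generators of a lattice $N_0$ of $N$ modulo $\varpi N_0$ by elements of $AN'$. By Nakayama's lemma, $N = AN'$. Thus $N$ is generated by finitely many $n_1,\dots,n_r \in N'$. Writing an element of $N'$ as an $A$-linear combination of the $n_i$ and taking coefficients of $\lambda_0$, we see that the $n_i$ generate $N'$ over $A'$.

Hence $A'$ is coherent, and therefore noetherian. The chain of ideals $(a_1,\dots,a_n)$ then stabilizes in $A'$, and so also in $A$.
\end{proof}

\section{Adic rings}
\label{sec:adic}

We next treat adic rings whose ideal of definition need not be principal, such as $\bA_{\rinf}$. For $x \in I$, the $x$-adic topology is usually not separable, so Theorem~\ref{T:main} does not apply to $A[x^{-1}]$. We use Theorem~\ref{T:closed noetherian} instead, which requires a bound on $x$-power torsion.

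\begin{hypothesis} \label{H:adic}
Until the end of Lemma~\ref{L:bounded torsion}, let $A$ be a coherent ring which is complete for a finitely generated ideal $I$, with $A/I$ countable. Put $U := \Spec(A) \setminus V(I)$. Let $x \in I$ be an element such that the scheme $U \cap \Spec(A/x^nA)$ is noetherian for every $n$. By Theorem~\ref{T:closed}, these conditions pass to quotients of $A$ by finitely generated ideals. We call an ideal $\fraka$ \emph{saturated} if $\Gamma_I(A/\fraka) = 0$.
\end{hypothesis}

\begin{lemma} \label{L:saturated}
The following statements hold.
\begin{enumerate}
\item[(a)] For any finitely presented $A$-module $M$, we have $\Gamma_I(M) \cap I^c M = 0$ for some $c$, and $\Gamma_I(M)$ is finitely generated.
\item[(b)] Every saturated ideal containing a power of $x$ is finitely generated, and hence closed.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{T:closed}, $M$ is Hausdorff. The submodule $(0:_M I)$ is closed, finitely generated, and discrete for its natural topology, so it meets $I^c M$ trivially for some $c$. Every nonzero submodule of $\Gamma_I(M)$ meets $(0:_M I)$ nontrivially, so $\Gamma_I(M) \cap I^c M = 0$. In particular, $\Gamma_I(M) = (0:_M I^c)$, which proves (a).

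For $\fraka$ as in (b), Hypothesis~\ref{H:adic} gives a finitely generated ideal $\fraka' \subseteq \fraka$ with the same restriction to $U$. Then $\fraka/\fraka' = \Gamma_I(A/\fraka')$ is finitely generated by (a). Closedness follows from Theorem~\ref{T:closed}.
\end{proof}

\begin{lemma} \label{L:bounded torsion}
The ideal $\Gamma_x(A)$ is killed by a power of $x$, and hence is finitely generated.
\end{lemma}
\begin{proof}
Consider the decreasing sequence of finitely generated modules
\[
L_n := (0:_A x) \cap x^n A \cong (0:_A x^{n+1})/(0:_A x^n).
\]
Their supports in the noetherian space $U \cap V(x)$ are equal to a fixed closed set $Z$ for all $n \geq n_0$, say. If $Z$ is empty, then $L_n \subseteq \Gamma_I(A) \cap I^n = 0$ for large $n$ by Lemma~\ref{L:saturated}(a), and we are done. We assume that $Z$ is nonempty and derive a contradiction. Replacing $A$ by $A/(0:_A x^{n_0})$, we may take $n_0 = 0$.

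Let $\frakp$ be the generic point of an irreducible component of $Z$. This prime is saturated and contains $x$, so it is finitely generated. Hence the completion $\Lambda$ of the local ring $A_\frakp$ is noetherian \cite[Tag~05GH]{stacks-project}, and each $(L_n)_\frakp$ is nonzero of finite length. The module $T := \Gamma_x(A)_\frakp$ is thus a union of $\Lambda$-modules of finite length. It has infinite length, while $(0:_T x)$ has finite length; in particular, its socle is finite-dimensional and it is artinian. By Matlis duality \cite[Theorem~18.6]{matsumura}, its dual $C$ is a finitely generated $\Lambda$-module of infinite length such that $C/xC$ has finite length. Choose a nonmaximal prime $\frakq$ in the support of $C$. Then $x \notin \frakq$, and $D := \Lambda/\frakq$ is a complete local domain of dimension $1$. The module $T' := (0:_T \frakq)$ is dual to $C/\frakq C$, so it is a faithful $D$-module.

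The normalization $V$ of $D$ is a discrete valuation ring which is finite over $D$. Let $w: A \to \ZZ_{\geq 0} \cup \{\infty\}$ be induced by its valuation, and put
\[
\frakb_m := \{s \in A: w(s) \geq m\}, \qquad \frakb := \bigcap_m \frakb_m, \qquad J := (0:_A \frakb).
\]
Note that $0 < w(x) < \infty$ and that $w$ vanishes on some element of $I$. Hence $\frakb_m$ is saturated and contains $x^m$, so it is closed by Lemma~\ref{L:saturated}(b). The ideal $J$ is closed because it is an annihilator. For $e \in T'$, the annihilator of $e$ in $A$ is saturated and contains both $\frakb$ and a power of $x$. It is therefore finitely generated, so we can clear denominators to conclude that
\begin{equation} \label{eq:lift}
\text{each element of $T'$ is an $A_\frakp^\times$-multiple of the image of an element of $J \cap \Gamma_x(A)$.}
\end{equation}

We claim that $\Ann(h) = \frakb$ for some $h \in J$. Otherwise, the Polish group $J$ is the union of the sets
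\[
X_m := \{h \in J: sh = 0 \text{ for some } s \in A \setminus \frakb_m\}.
\]
These have the Baire property by Proposition~\ref{P:Polish}(a), and one of them is nonmeager. By Proposition~\ref{P:Polish}(b), $x^k J \subseteq X_m - X_m$ for some $k$ and $m$. Every element of $J$ is then killed by some $s$ with $w(s) \leq m' := 2m + kw(x)$. By \eqref{eq:lift}, so is every element of $T'$. Let $\mathfrak{f} \neq 0$ be the conductor of $V$ into $D$, and let $\frakm_V$ be the maximal ideal of $V$. For any such $s$, we have $sD \supseteq s\mathfrak{f} \supseteq \frakm_V^{m'} \mathfrak{f}$. The nonzero ideal $\frakm_V^{m'} \mathfrak{f}$ of $D$ therefore kills the faithful module $T'$, which proves the claim.

By coherence, $\frakb$ is now finitely generated, and so $J$ is a finitely generated module over the domain $A/\frakb$. Some nonzero $s \in A/\frakb$ multiplies $J$ into a free submodule, and therefore kills the torsion of $J$. Since $x \notin \frakb$, this torsion contains $J \cap \Gamma_x(A)$. By \eqref{eq:lift}, $s$ kills $T'$. As $A/\frakb$ embeds into $D$, this again contradicts faithfulness.
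\end{proof}

\begin{theorem} \label{T:adic}
Let $A$ be a ring which is complete for a finitely generated ideal $I$, and suppose that $A/I$ is countable. Then $A$ is coherent if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] The ring $A/I^n$ is coherent for every $n$.
\item[(b)] The scheme $\Spec(A) \setminus V(I)$ is noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $A$ is coherent. Then (a) is clear. We prove (b) by induction on the number $r$ of generators of $I$, the case $r=0$ being empty. Let $x$ be one of the generators; we must show that $A[x^{-1}]$ is noetherian. By Theorem~\ref{T:closed}, each ring $A/x^nA$ is complete, and its topology is defined by the other $r-1$ generators. By induction, Hypothesis~\ref{H:adic} holds. By Lemma~\ref{L:bounded torsion}, we may replace $A$ with $A/\Gamma_x(A)$ and so assume that $x$ is not a zero-divisor. Since $A$ is $x$-adically complete \cite[Tag~090T]{stacks-project}, $A[x^{-1}]$ is a coherent Tate ring for the $x$-adic topology on $A$.

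Let $\fraka$ be a finitely generated ideal of $A$, and put $\fraka' := A \cap \fraka A[x^{-1}]$. By Lemma~\ref{L:bounded torsion} applied to $A/\fraka$, the ideal $\fraka'$ is finitely generated. By Theorem~\ref{T:closed}, it is closed for the $I$-adic topology, and hence for the finer $x$-adic topology. Thus $\fraka A[x^{-1}]$ is closed in $A[x^{-1}]$, and Theorem~\ref{T:closed noetherian} shows that $A[x^{-1}]$ is noetherian.

The converse is a standard consequence of the Artin--Rees property (compare \cite[\S 3]{bhatt-morrow-scholze}), and does not use countability. By a theorem of Gabber \cite[Theorem~5.1.2]{fgk}, (b) and completeness imply that on any submodule of a finitely generated $A$-module, the subspace topology is the $I$-adic topology. Let $\fraka$ be a finitely generated ideal, and let $S$ be the kernel of a surjection $A^m \to \fraka$. Choose $l \geq k$ with $S \cap I^k A^m \subseteq IS$ and $\fraka \cap I^l \subseteq I^k \fraka$. By (a), $\fraka/(\fraka \cap I^l)$ is finitely presented, and hence so is its reduction $\fraka/I^k \fraka$. The kernel $S/(S \cap I^k A^m)$ of $(A/I^k)^m \to \fraka/I^k\fraka$ is thus finitely generated, and so is $S/IS$. Since $A$ is complete and $S$ is $I$-adically separated, $S$ is finitely generated \cite[Theorem~8.4]{matsumura}.
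\end{proof}

\section{Perfectoid rings and period rings}
\label{sec:applications}

The preceding results reduce many questions of coherence to exhibiting one infinite ascending chain of ideals, or one ideal which is not closed. Perfectoid Tate rings are meant in the sense of Fontaine, so they need not contain a field.

\begin{theorem} \label{T:perfectoid}
Let $A$ be a perfectoid Tate ring which is separable, or of countable type over a nonarchimedean field. Then $A$ is coherent if and only if it is a finite product of perfectoid fields.
\end{theorem}
\begin{proof}
Suppose that $A$ is coherent, and hence noetherian by Theorem~\ref{T:main}. The rest of the argument is well known. We may assume that $\Spec(A)$ is nonempty and connected. Let $f = (f_0,f_1,\dots)$ be an element of the tilt $A^\flat$, so that $f_{n+1}^p = f_n$. The chain of ideals $f_n A$ stabilizes, so for large $n$ the ideal $f_n A$ is idempotent, and hence equal to $0$ or $A$. Thus $f$ is zero or a unit, and $A^\flat$ is a field. By a theorem of Kedlaya \cite{kedlaya-fields}, a perfectoid ring which is a field is a perfectoid field. Hence $A^\flat$ is a perfectoid field, and so is its untilt $A$. The converse is clear.
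\end{proof}

\begin{example}
For every perfectoid field $K$ and every $n \geq 1$, the perfectoid Tate algebra $K\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty} \rangle$ is not coherent, and hence neither is its subring of power-bounded elements. Likewise, by Theorem~\ref{T:main}, the Tate algebra in countably infinitely many variables over any nonarchimedean field is not coherent. All of these rings are completions of coherent rings.
\end{example}

\begin{theorem} \label{T:power series}
Let $R$ be a countable ring, or a countably generated algebra over a field. Then $R \llbracket t \rrbracket$ is coherent if and only if $R$ is noetherian. The same holds for $R(\!(t)\!)$.
\end{theorem}
\begin{proof}
If $R$ is noetherian, then so are both rings. If either ring is coherent, then $R(\!(t)\!)$ is a coherent Tate ring. It is separable if $R$ is countable, and of countable type over $k(\!(t)\!)$ if $R$ is countably generated over a field $k$. By Theorem~\ref{T:main}, it is noetherian. Each ideal $\fraka$ of $R$ equals $R \cap \fraka R(\!(t)\!)$, so $R$ is noetherian.
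\end{proof}

\begin{example} \label{exa:Witt}
Let $R$ be a nonzero separable perfect Tate ring of characteristic $p$, let $R^+$ be a ring of integral elements, and let $\varpi \in R^+$ be a topologically nilpotent unit of $R$. Then neither $W(R^+)$ nor $W(R^+)[p^{-1}]$ is coherent. To see this, note that $[\varpi] W(R^+)$ consists of the series $\sum_n p^n [x_n]$ with all $x_n \in \varpi R^+$. Hence $B := W(R^+)/([\varpi])$ is $p$-adically complete and $p$-torsion-free, and $B/pB = R^+/\varpi R^+$ is countable. The elements $[\varpi^{1/p^n}]$ generate a strictly increasing chain of ideals of $B[p^{-1}]$, so this ring is not coherent by Theorem~\ref{T:main}. When $R$ is a field, this recovers the corresponding case of \cite[Theorem~1.2]{kedlaya-ainf} without using Newton polygons.
\end{example}

\begin{example}
The period rings $\bA_{\crys}$ and $\bB^+_{\crys} = \bA_{\crys}[p^{-1}]$ associated to $\CC_p$ are not coherent. Indeed, let $\varpi$ be a pseudouniformizer of $\CC_p^\flat$. The ring $\bA_{\crys}/(p)$ is a countably generated algebra over the quotient of $\frako_{\CC_p^\flat}$ by a power of $\varpi$, so $\bB^+_{\crys}$ is a separable Tate ring. It is a domain in which $[\varpi]$ is nonzero, and $[\varpi]$ is not a unit because it maps to zero in $W(\overline{\mathbb{F}}_p)[p^{-1}]$. The ideals $([\varpi^{1/p^n}])$ therefore increase strictly, and Theorem~\ref{T:main} applies.
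\end{example}

\begin{example}
Let $k$ be any perfect field of characteristic $p$, and let $E \in W(k)[u]$ be an Eisenstein polynomial of degree $e$. Breuil's ring $S$ is the $p$-adically completed divided power envelope of $W(k)[u]$ along $E$. The elements $u^j E^i/i!$, for $i \geq 0$ and $0 \leq j < e$, form an orthonormal basis of $S[p^{-1}]$ over $W(k)[p^{-1}]$. Multiplication by $E$ takes $u^j E^i/i!$ to $(i+1) u^j E^{i+1}/(i+1)!$, so it is injective but not bounded below. By Proposition~\ref{P:Polish}(d), the ideal $ES[p^{-1}]$ is not closed and $S[p^{-1}]$ is not noetherian. By Theorem~\ref{T:main}, neither $S[p^{-1}]$ nor $S$ is coherent.
\end{example}

\begin{remark} \label{R:sharp}
Each of the main hypotheses in our results is needed.
\begin{enumerate}
\item[(a)]
In the $p$-adically complete ring $\prod_{n=1}^\infty \ZZ_p$, every finitely generated ideal is principal and projective. This ring is thus coherent, and inverting $p$ gives a coherent Tate ring which is not noetherian. Hence the countability conditions in Theorem~\ref{T:main} and Theorem~\ref{T:adic} cannot be removed. Subtler examples are the coherent rings $W(\frako_K)$ found in \cite{wang}.
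\item[(b)]
The ring of analytic functions on the open unit disc over $\QQ_p$ is a separable Fr\'echet algebra and a nonnoetherian B\'ezout domain \cite{lazard}. Hence Theorem~\ref{T:main} does not extend from Banach algebras to Fr\'echet algebras.
\item[(c)]
The ring $\frako_{\CC_p}$ is separable and coherent but not noetherian, so $V(I)$ must be removed in Theorem~\ref{T:adic}(b).
\item[(d)]
Let $V$ be an infinite-dimensional Banach space over $\QQ_p$. In the square-zero extension $\QQ_p \oplus V$, all finitely generated ideals are closed. Hence coherence cannot be omitted from Theorem~\ref{T:closed noetherian}.
\end{enumerate}
\end{remark}

\begin{remark}
A similar pattern is visible in complex analysis. McVoy--Rubel \cite{mcvoy-rubel} showed that the nonseparable algebra $H^\infty$ of the unit disc is coherent while the disc algebra is not, and various other separable function algebras have since been shown not to be coherent (see \cite{mortini-sasane} and the references there). This suggests that every separable coherent commutative Banach algebra over $\CC$ is finite-dimensional. We do not prove this here: the argument of \S\ref{sec:closed} depends on the automorphisms $\tau_a$ being isometries, which is special to the nonarchimedean setting.
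\end{remark}

\end{document}
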